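\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbf C}
\newcommand{\bR}{\mathbf R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Fundamental group for Lauricella's $F_C$]
{A short proof of the presentation of the fundamental group
for Lauricella's $F_C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Terasoma's presentation of the fundamental group
of the non-singular locus $\overline{Y_n}$ of Lauricella's $F_C$.
We cut $\overline{Y_n}$ along a real hypersurface and read the generators
and relations from the cut, using only van Kampen's theorem and transversality.
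\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and motivation}

Lauricella's series
$$
F_C^{(n)}(a,b;c_1,\dots,c_n;z)
=\sum_{m\in\bZ_{\geq 0}^n}
\Big(a,\sum_i m_i\Big)\Big(b,\sum_i m_i\Big)
\prod_{i=1}^n\frac{z_i^{m_i}}{(c_i,m_i)\,m_i!},
$$
where $(a,k)=a(a+1)\cdots(a+k-1)$, satisfies a holonomic system whose singular
locus was determined in \cite{HT}. The complement of this locus is described as
follows. For $\epsilon\in\mu_2^n=\{1,-1\}^n$, we put
$\ell_\epsilon(x)=\epsilon_1x_1+\cdots+\epsilon_nx_n$ and
$$
Y_n=\{x\in(\bC^\times)^n\mid \ell_\epsilon(x)\neq 1
\text{ for all }\epsilon\in\mu_2^n\}.
$$
The group $\mu_2^n$ acts freely on $Y_n$ by changing the signs of the coordinates.
The non-singular locus is the quotient $\overline{Y_n}=Y_n/\mu_2^n$, which is the image
of $Y_n$ under the map $(x_i)_i\mapsto(z_i)_i=(x_i^2)_i$.

The monodromy of $F_C^{(n)}$ is a representation of $\pi_1(\overline{Y_n})$.
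This group was computed for $n=2$ by Kaneko \cite{K}. For general $n$, Goto \cite{G}
found $n+1$ generators and the relations (\ref{rel 0}) and (\ref{rel 2}) below.
Goto and Kaneko \cite{GK} found the relations (\ref{rel 1}) and showed that the list
is complete for $n=3$. The following theorem is due to Terasoma \cite{T}.

\begin{theorem}[Main Theorem, proved in \S\ref{subsec main}]
\label{main}
Let $n\geq 2$. The group $\pi_1(\overline{Y_n})$ has a presentation with generators
$\gamma_0,\gamma_1,\dots,\gamma_n$ and relations
\begin{gather}
[\gamma_i,\gamma_j]=1\qquad(1\leq i,j\leq n),\label{rel 0}\\
(\gamma_0\gamma_k)^2=(\gamma_k\gamma_0)^2\qquad(1\leq k\leq n),\label{rel 2}\\
[M(I)^{-1}\gamma_0M(I),\,M(J)^{-1}\gamma_0M(J)]=1.\label{rel 1}
\end{gather}
In (\ref{rel 1}), $M(I)=\prod_{i\in I}\gamma_i$, and $I,J$ run through the pairs of
disjoint non-empty subsets of $\{1,\dots,n\}$ with $\#I+\#J\leq n-1$.
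\end{theorem}

The hypothesis $n\geq2$, explicit in \cite{GK} and tacit in \cite{T}, is necessary,
since $\overline{Y_1}=\bC-\{0,1\}$ has free fundamental group.

The proof in \cite{T} starts from Salvetti's complex \cite{S} for $Y_n$, passes to the
quotient, contracts a subcomplex, and reduces the resulting presentation to the one above.
We use no cell complex and no real chambers. Instead we cut $Y_n$ along the walls
$\ell_\epsilon(x)\in(1,\infty)$. In $\overline{Y_n}$, the points on no wall retract to
a torus, which gives $\gamma_1,\dots,\gamma_n$ and (\ref{rel 0}). The points on
exactly one wall form a single star-shaped set, which gives $\gamma_0$.
A small circle around two walls gives (\ref{rel 2}) or (\ref{rel 1}).
No generator has to be eliminated, and no result of \cite{G,GK,K,S,T} is used.

Reading a presentation from such a cut is the classical method of Wirtinger for knots,
used for braid groups by Fox and Neuwirth \cite{FN}. The closest model for our
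argument is the work of Yoshinaga \cite[\S\S4--5]{Y}, who cuts the complement of a
real line arrangement along real hypersurfaces into contractible pieces and
records the crossings of loops. The covering $Y_n\to\overline{Y_n}$ already appears in
\cite{GK} and \cite{T}. What we add is the choice of walls in $Y_n$ and the
computation in \S\S\ref{sec walls}--\ref{sec relation}.

\section{Recall of the effect of removing a submanifold}

We recall three standard facts. Let $M$ be a connected smooth manifold and $N$ a
submanifold which is a closed subset of $M$. The components of $N$ may have different
dimensions. We assume that $M-N$ is connected and contains the base point.
Paths are composed from left to right.

If $N$ has codimension $2$, a \emph{meridian} at $q\in N$ is the boundary of a small
disc transversal to $N$ at $q$. Up to conjugation and inversion, its class in
$\pi_1(M-N)$ depends only on the component of $N$ containing $q$.

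\begin{proposition}
\label{standard}
\begin{enumerate}
\item
Suppose that $N$ is contractible and of codimension $1$. Let $\gamma$ be a loop which meets
$N$ exactly once, transversally. Then $\pi_1(M)$ is the free product of $\pi_1(M-N)$ and an
infinite cyclic group generated by $\gamma$.
\item
If $N$ has codimension $2$, then $\pi_1(M)$ is the quotient of $\pi_1(M-N)$ by the
normal subgroup generated by the meridians.
\item
If every component of $N$ has codimension at least $3$, then $\pi_1(M-N)\to\pi_1(M)$ is
an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A tubular neighborhood $U$ of $N$ is a product $N\times(-1,1)$. Thus $U$ is
contractible and $U-N$ has two contractible components. Hence $M$ is homotopy equivalent
to $M-N$ with one arc attached, and $\gamma$ runs through this arc once. The statement
follows from van Kampen's theorem.

(2), (3) A loop in general position misses $N$, so $\pi_1(M-N)\to\pi_1(M)$ is surjective.
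A null-homotopy in general position misses $N$ in case (3). In case (2) it meets $N$
transversally at finitely many points, and its boundary is a product of conjugates of
meridians at these points. Conversely, every meridian bounds a disc in $M$.
\end{proof}

\section{$F_C$-walls}
\label{sec walls}

\subsection{The walls $W_\epsilon$ and the depth}
For $\epsilon\in\mu_2^n$, we define the \emph{wall} $W_\epsilon$ by
$$
W_\epsilon=\{x\in Y_n\mid \ell_\epsilon(x)\in[1,\infty)\}.
$$
It is closed in $Y_n$. Since $\ell_\epsilon\neq1$ on $Y_n$, it is an open subset of the
real hyperplane $\im\ell_\epsilon=0$. A transversal crossing of $W_\epsilon$ is called
positive if $\im\ell_\epsilon$ increases, and negative otherwise.
As $\ell_\epsilon(gx)=\ell_{g\epsilon}(x)$, the group $\mu_2^n$ permutes the walls simply
transitively and preserves the signs of crossings. We write $\one=(1,\dots,1)$.

\begin{definition}
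The depth of a point of $Y_n$ is the number of walls containing it. It descends to
$\overline{Y_n}$. We denote by $X_k$ (resp.\ $Z_k$) the set of points of $\overline{Y_n}$
of depth at most $k$ (resp.\ exactly $k$).
\end{definition}

\begin{lemma}
\label{depth}
\begin{enumerate}
\item
Three elements of $\mu_2^n$, no two of which are equal or opposite, are linearly
independent in $\bR^n$.
\item
The set $X_k$ is open in $\overline{Y_n}$, and $Z_k$ is a closed submanifold of $X_k$.
Its codimension is $k$ for $k=1,2$, and is at least $3$ for $k\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\epsilon'\neq\pm\epsilon$. Then $\epsilon$ and $\epsilon'$ are independent, and
they agree in some coordinate and differ in another. If
$\alpha\epsilon+\beta\epsilon'\in\mu_2^n$, these two coordinates give
$|\alpha+\beta|=|\alpha-\beta|=1$. Hence $\alpha\beta=0$.

(2) Suppose that $x\in Y_n$ has depth $k$, and let $E=\{\epsilon\mid x\in W_\epsilon\}$.
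Near $x$ the depth is at most $k$, with equality exactly on the linear subspace
$\im\ell_\epsilon=0$ $(\epsilon\in E)$. The codimension of this subspace is the rank of $E$.
Since $W_\epsilon\cap W_{-\epsilon}=\emptyset$, the set $E$ contains no opposite pair, and
(1) applies.
\end{proof}

\subsection{The loops $\gamma_i$ and the group $\pi_1(X_1)$}
We put
$$
r=\frac{1}{\sqrt2\,n},\qquad p=\frac{1}{n-1}\,\one,
$$
and take the image of $r\one$ as the base point of $\overline{Y_n}$.

\begin{definition}
For $1\leq i\leq n$, the loop $\gamma_i$ is the image of the path
$x_i=re^{\pi\sqrt{-1}s}$, $x_j=r$ $(j\neq i)$, $0\leq s\leq1$.
The loop $\gamma_0$ is the image of the path $t\one$, where $t$ starts at $r$ and runs
counterclockwise along the circle with diameter $[r,1/(n-1)]$.
\end{definition}

Up to homotopy, these are the loops of \cite[\S2]{GK}. The next proposition rests on the
fact that the slit plane $D=\bC-[1,\infty)$ is star-shaped about every real number less
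than $1$.

\begin{proposition}
\label{pieces}
Let $V\subset Y_n$ be the set of points which lie on $W_\one$ and on no other wall.
\begin{enumerate}
\item
The space $X_0$ deformation retracts onto $\{z\mid 0<|z_i|\leq r^2\text{ for all }i\}$.
\item
No point of $V$ has a coordinate in $(-\infty,0]$.
\item
The set $V$ is star-shaped about $p$, and is mapped diffeomorphically onto $Z_1$.
\item
The loops $\gamma_i$ lie in $X_1$, and
$\pi_1(X_1)=\langle\gamma_0,\gamma_1,\dots,\gamma_n\mid(\ref{rel 0})\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The points of depth $0$ are the $x\in(\bC^\times)^n$ with $\ell_\epsilon(x)\in D$ for
all $\epsilon$. This set is stable under $x\mapsto sx$ $(0<s\leq1)$. It contains the set
$0<|x_i|\leq r$, because $nr<1$. Shrinking $x$ until $\max_i|x_i|\leq r$ is a
$\mu_2^n$-equivariant deformation retraction onto the latter set.

(2), (3) Consider the following conditions on $x\in\bC^n$:
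\begin{equation}
\label{eq V}
\ell_\one(x)\in(1,\infty),\qquad \ell_\epsilon(x)\in D\quad(\epsilon\neq\one).
\end{equation}
They imply $x_i\notin(-\infty,0]$, since $\ell_\one-2x_i$ is one of the $\ell_\epsilon$ with
$\epsilon\neq\one$. In particular they imply $x\in Y_n$, so $V$ is exactly the set defined by
(\ref{eq V}). This proves (2). The number $\ell_\one(p)=n/(n-1)$ is greater than $1$, and
for $\epsilon\neq\one$ the number $\ell_\epsilon(p)$ is real and at most $(n-2)/(n-1)<1$.
So the conditions (\ref{eq V}) persist along the segment from any $x\in V$ to $p$.
Finally, each orbit of depth $1$ has exactly one point in $V$.

(4) By (1), $X_0$ is connected and $\pi_1(X_0)$ is free abelian on
$\gamma_1,\dots,\gamma_n$. Since $X_0$ is dense, every $X_k$ is connected.
The number $\ell_\epsilon(t\one)=(\sum_i\epsilon_i)t$ can lie in $[1,\infty)$ only for real $t$.
Hence the path defining $\gamma_0$ has depth $0$ except at $p$, where it crosses $V$
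positively. We now apply Proposition \ref{standard} (1) to $Z_1\subset X_1$.
\end{proof}

\subsection{The word of a closed path}
Let $\widetilde X$ be the space of pairs $(x,\theta)$, where $x\in Y_n$ has depth at most $1$
and $\theta_i\in\bR$ is an argument of $x_i$ for $1\leq i\leq n$. Its base point is
$(r\one,0)$. The space $\widetilde X$ is the part over $X_1$ of the universal covering of
the torus $\{z\in(\bC^\times)^n\}$, and $m\in\bZ^n$ acts on it by
$$
(x_i,\theta_i)_i\mapsto((-1)^{m_i}x_i,\ \theta_i+\pi m_i)_i.
$$
By Proposition \ref{pieces} (1), the part $\widetilde X_0$ over $X_0$ is connected and simply
connected. By (2) and (3) of the same proposition, the part over $Z_1$ is the disjoint union
of the translates $V_m$ $(m\in\bZ^n)$ of the connected set
$V_0=\{(x,\theta)\mid x\in V,\ |\theta_i|<\pi\text{ for all }i\}$.
Thus a point $(x,\theta)\in\widetilde X$ with $x\in W_\epsilon$ lies on $V_m$ if and only if
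\begin{equation}
\label{label}
(-1)^{m_i}=\epsilon_i\quad\text{and}\quad|\theta_i-\pi m_i|<\pi\qquad(1\leq i\leq n).
\end{equation}
We put $\gamma^m=\gamma_1^{m_1}\cdots\gamma_n^{m_n}$ and
$g_m=\gamma^m\gamma_0\gamma^{-m}\in\pi_1(X_1)$.

\begin{lemma}
\label{word}
Suppose that a closed path in $\widetilde X$ stays in $\widetilde X_0$ except that it crosses
$V_{m(1)},\dots,V_{m(s)}$ transversally in this order, with signs
$\sigma_1,\dots,\sigma_s\in\{1,-1\}$. Then its image in $X_1$ represents the conjugacy class of
$g_{m(1)}^{\sigma_1}\cdots g_{m(s)}^{\sigma_s}$.
\end{lemma}

\begin{proof}
We join the path to the base point inside $\widetilde X_0$ between consecutive crossings.
This reduces the statement to a based loop with a single crossing, say a positive crossing of
$V_m$. Any two such loops are homotopic. Indeed, we can slide one crossing to the other
along the connected set $V_m$, and the remaining parts lie in the simply connected space
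$\widetilde X_0$. The lift of $\gamma^m\gamma_0\gamma^{-m}$ is such a loop, since the lift of
$\gamma^m$ lies in $\widetilde X_0$ and ends at the translate of the base point by $m$.
\end{proof}

\section{Fundamental relation}
\label{sec relation}

\subsection{Points of depth two}
Let $\{1,\dots,n\}=K\sqcup L$ be a partition into two non-empty sets, and let
$\epsilon\in\mu_2^n$ be equal to $-1$ on $K$ and to $1$ on $L$. With
$u=\sum_{i\in L}x_i$ and $v=\sum_{i\in K}x_i$, we have $\ell_\one=u+v$ and
$\ell_\epsilon=u-v$. Therefore $W_\one\cap W_\epsilon=Y_n\cap A_K$, where
$$
A_K=\{x\in\bC^n\mid u,v\in\bR,\ u>1+|v|\}.
$$
Every point of $Z_2$ is the image of a point of some $A_K$.

\begin{definition}
A point $q\in A_K$ is called general if it is a point of $Y_n$ of depth $2$ and, for each $i$,
the coordinate $q_i$ is positive real when $K$ or $L$ equals $\{i\}$, and is non-real
otherwise.
\end{definition}

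\begin{lemma}
\label{general}
The images of the general points are dense in $Z_2$. Every $A_K$ contains a general point.
If $K=I\sqcup J$ with $I,J\neq\emptyset$, then $A_K$ contains a general point $q$ with
$\im q_i>0$ for $i\in I$ and $\im q_j<0$ for $j\in J$.
\end{lemma}

\begin{proof}
The set $A_K$ is non-empty and open in the real linear space $\im u=\im v=0$. On this space the
following real linear forms do not vanish identically:
\begin{itemize}
\item $\im\ell_\delta$ for $\delta\neq\pm\one,\pm\epsilon$, by Lemma \ref{depth} (1);
\item $\im x_i$, if neither $K$ nor $L$ equals $\{i\}$;
\item $v$.
\end{itemize}
So the points $q$ at which none of them vanishes are dense in $A_K$. Such a point has
non-zero coordinates. It lies in $Y_n$ and has depth $2$, since $\ell_{-\one}$ and
$\ell_{-\epsilon}$ are negative on $A_K$. If $L=\{i\}$, then $q_i=u>1$. Hence $q$ is general
unless $K=\{k\}$ and $q_k<0$. In that case $\epsilon q$ is general and has the same image.
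This proves the first two statements. For the last one, it suffices to note that the sign
conditions define a non-empty open subset of $A_K$.
\end{proof}

\subsection{The two types of meridians}
Let $q\in A_K$ be general. No $q_i$ lies in $(-\infty,0]$, so near $q$ we can use the
principal arguments $\theta_i\in(-\pi,\pi)$. We take a small disc at $q$ on which
$\xi=\im\ell_\one$ and $\eta=\im\ell_\epsilon$ are coordinates. Its boundary gives a meridian of
$Z_2$, which the principal arguments lift to a closed path in $\widetilde X$.

Starting in the quadrant $\xi,\eta<0$ and running counterclockwise, this path crosses
$$
W_\one\ \text{positively},\quad W_\epsilon\ \text{positively},\quad
W_\one\ \text{negatively},\quad W_\epsilon\ \text{negatively},
$$
with $\xi>0$ at the second crossing and $\xi<0$ at the fourth. By (\ref{label}), both
crossings of $W_\one$ lie on $V_0$, and a crossing of $W_\epsilon$ at $x$ lies on $V_m$ with
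\begin{equation}
\label{sign}
m_i=0\quad(i\in L),\qquad m_i=\operatorname{sgn}\im x_i\quad(i\in K).
\end{equation}
Let $m^+$ and $m^-$ be the values of $m$ at the second and the fourth crossing.
By Lemma \ref{word}, the meridian is conjugate to
$\gamma_0\,g_{m^+}\gamma_0^{-1}g_{m^-}^{-1}$. So it imposes the relation
\begin{equation}
\label{meridian}
\gamma_0\,g_{m^+}=g_{m^-}\gamma_0.
\end{equation}

\subsubsection{Type 1: $\#K\geq2$}
The coordinates $q_i$ $(i\in K)$ are non-real and their sum is real. Thus
$$
I=\{i\in K\mid\im q_i>0\},\qquad J=\{j\in K\mid\im q_j<0\}
$$
are non-empty, and $\#I+\#J=\#K\leq n-1$. The signs in (\ref{sign}) are constant near $q$,
so $\gamma^{m^+}=\gamma^{m^-}=M(I)M(J)^{-1}$. The relation (\ref{meridian}) says that
$\gamma_0$ commutes with $M(I)M(J)^{-1}\gamma_0M(J)M(I)^{-1}$. Conjugating by $M(I)^{-1}$, we
obtain (\ref{rel 1}) for the pair $I,J$.

\subsubsection{Type 2: $K=\{k\}$}
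On $W_\epsilon$ we have $\eta=0$, so $2\im x_k=\xi-\eta=\xi$. By (\ref{sign}),
$\gamma^{m^\pm}=\gamma_k^{\pm1}$, and (\ref{meridian}) reads
$$
\gamma_0\cdot\gamma_k\gamma_0\gamma_k^{-1}=\gamma_k^{-1}\gamma_0\gamma_k\cdot\gamma_0.
$$
Multiplying by $\gamma_k$ on the left and on the right, we obtain (\ref{rel 2}) for the index $k$.

\subsection{Main theorem}
\label{subsec main}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{pieces} (4), $\pi_1(X_1)$ is presented by the generators
$\gamma_0,\dots,\gamma_n$ and the relations (\ref{rel 0}). By Lemma \ref{depth} and
Proposition \ref{standard} (2), $\pi_1(X_2)$ is its quotient by the meridians of $Z_2$.
By Lemma \ref{general}, every component of $Z_2$ contains the image of a general point, so it is
enough to use the meridians at general points. We have shown that each of them imposes one of the
relations (\ref{rel 2}) and (\ref{rel 1}). Each of these relations occurs, by
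Lemma \ref{general} for $K=\{k\}$ and for $K=I\sqcup J$; here $\{k\}$ is a proper subset
because $n\geq2$. Hence $\pi_1(X_2)$ has the stated presentation.

For $k\geq3$, the map $\pi_1(X_{k-1})\to\pi_1(X_k)$ is an isomorphism by Lemma \ref{depth} and
Proposition \ref{standard} (3). Since $X_k=\overline{Y_n}$ for $k\geq2^n$, the theorem follows.
\end{proof}

\end{document}
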